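\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\items}{\mathcal{M}}
\newcommand{\APS}{\mathit{APS}}
\newcommand{\MMS}{\mathit{MMS}}

\title{On fair allocation to submodular agents: short proofs via prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit share-based fairness for indivisible goods and submodular valuations. Ben Uziahu and Feige [2023] proved that proportional bidding secures an agent of entitlement $b$ a $\frac{1}{3-2b}$ fraction of her anyprice share (APS). For equal entitlements, they proved that in an altruistic variant of the bidding game it secures a $\frac{10}{27}+\Omega(\frac1n)$ fraction of her maximin share (MMS). We give short, self-contained proofs of both theorems, for the same games and strategies. Each proof puts prices on the items after the game has ended and examines one cheap bundle. There is no induction, reduction of the instance, or linear programming. The second theorem comes out stronger: it holds for the APS, with the explicit ratio $\frac{10n}{27n-12}$.
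\end{abstract}

\section{Introduction}

A set $\items$ of $m\ge 1$ indivisible goods is to be divided among $n$ agents. Agent $i$ has a valuation $v_i:2^{\items}\to\mathbb{R}_{\ge0}$ and an entitlement $b_i>0$, with $\sum_i b_i=1$. Together these determine her \emph{share}, and the goal is to give every agent a large fraction of it. The shares considered here are the maximin share (MMS) of Budish~\cite{Bud11}, for equal entitlements, and the anyprice share (APS) of Babaioff, Ezra and Feige~\cite{BEF21}, for arbitrary ones. Both are defined in Section~\ref{sec:definitions}.

Ben Uziahu and Feige~\cite{BUF23} proved two main theorems for submodular valuations, one for each share. Their ratio of $\frac{10}{27}$ for the MMS is still the best known (see~\cite[Table~1]{FF26}), and its proof is the harder of the two. This paper simplifies both proofs.

\subsection{Classes of valuation functions}

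All valuations are monotone and satisfy $v(\emptyset)=0$. We write $v(e\mid C)=v(C\cup\{e\})-v(C)$ for the \emph{marginal value} of item $e$ given a set $C$. A valuation is \emph{submodular} if $v(e\mid C)\le v(e\mid C')$ whenever $C'\subseteq C$. Weights $w$ and prices $\pi$ are \emph{additive}, so that for example $\pi(S)=\sum_{e\in S}\pi(e)$. Algorithms access valuations through value queries.

\subsection{Our main results}

In the \emph{bidding game} of~\cite{BEF21}, entitlements serve as budgets, and the right to pick an item is auctioned repeatedly. In its \emph{$\rho$-altruistic version}~\cite{BUF23}, an agent leaves once she has spent a $\rho$ fraction of her budget. An agent \emph{bids proportionally at rate $c$} if she bids $c$ times the largest marginal value available to her, capped by her remaining budget, and picks an item of largest marginal value when she wins. Section~\ref{sec:preliminaries} gives the full rules.

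The following guarantees hold however the other agents play and however ties are broken.

\begin{restatable}{theorem}{ThmAPS}\label{thm:APS}
Let $p$ be a submodular agent of entitlement $b$, let $0<t\le \APS_p$, and let $\rho=\frac{1}{3-2b}$. If $p$ bids proportionally at rate $\frac{b}{2\rho t}$ in the bidding game, then she wins a bundle of value at least $\rho t$.
\end{restatable}

\begin{restatable}{theorem}{ThmEqual}\label{thm:equal}
Let $p$ be a submodular agent, one of $n$ agents of equal entitlements. Let $0<t\le \APS_p$ and $0<\rho\le\frac{10n}{27n-12}$. If $p$ bids proportionally at rate $\frac{1}{nt}$ in the $\rho$-altruistic bidding game, then she wins a bundle of value at least $\rho t$.
\end{restatable}

The two theorems of~\cite{BUF23} follow by taking $t=\APS_p$ in the first and $t=\MMS_p\le\APS_p$ in the second (a share of zero needs no proof), and noting that $\frac{10n}{27n-12}>\frac{10}{27}+\frac{40}{243n}$. Remark~\ref{rem:same} checks that the strategies are the same. We also recover the algorithmic consequence in~\cite{BUF23}, now with the APS in both parts.

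\begin{restatable}{corollary}{CorPoly}\label{cor:poly}
For submodular valuations, an allocation that gives every agent $\frac13$ of her APS can be found in polynomial time. With equal entitlements, the same holds for $\frac{10}{27}$ of the APS, and hence of the MMS.
\end{restatable}

\subsection{Basic definitions}
\label{sec:definitions}

\begin{definition}
\textbf{(Maximin share)} $\MMS_i$ is the largest $z$ for which $\items$ can be partitioned into $n$ bundles, each of $v_i$-value at least $z$.
\end{definition}

\begin{definition}\label{def:APS}
\textbf{(AnyPrice share)} $\APS_i$ is the largest $z$ such that for all nonnegative prices $\pi$ with $\pi(\items)=1$, some bundle $S$ has $\pi(S)\le b_i$ and $v_i(S)\ge z$.
\end{definition}

If $b_i=\frac1n$ then $\MMS_i\le\APS_i$, since the cheapest part of any partition into $n$ bundles costs at most $\frac1n$.

\subsection{Related work}

Ghodsi et al.~\cite{GHSSY18} obtained $\frac13$-MMS allocations for submodular valuations, and Section~\ref{sec:polynomial} uses their method of gradually lowering estimates of the shares. The work closest to our two main proofs is the following.

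\begin{itemize}
\item \emph{The original proofs.} The strategies and the altruistic game are from~\cite{BUF23}. So are the ideas of measuring lost items by their marginal value given the agent's own bundle, of separating opponents who take one, two or more items, and of using the threshold $\frac65$ (which is $12$ in our units).

The proof there for arbitrary entitlements uses the dual description of the APS by fractional partitions, and a residual instance to handle large items. The proof for equal entitlements is by induction on $n$. Two reductions transform a run of the game into a run with fewer agents. The remaining runs are shown to satisfy four constraints in seven variables, one of them nonlinear, and this system is then refuted. Lemma~\ref{lem:prices} replaces the induction, both reductions and the system.

\item \emph{EFX and the MMS for additive valuations.} The hypothesis of Lemma~\ref{lem:prices} has the form of envy-freeness up to any good (EFX). Amanatidis, Birmpas and Markakis~\cite{ABM18} showed that EFX implies $\frac47$-MMS, and Qin~\cite{Qin26} obtained the tight ratio $\frac{10}{17}$. Qin prunes the instance and then applies a fixed nonlinear weight function to item values. One lemma shows that every other agent's bundle has weight at most $1$, and another that every bundle of value at least $\frac{17}{10}$ has weight at least $1$.

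Lemma~\ref{lem:prices} is a variant of that charging argument, with the same constant. Our prices depend on the bundle that holds the item. This makes the first bound true by construction and the second a short count. It also avoids pruning, and gives the dependence on $n$ that Theorem~\ref{thm:equal} requires. We know of no earlier link between this additive question and the altruistic game.

\item \emph{Arguments from the price definition of the APS.} Feige and Rashkovits~\cite{FR26} prove that $\frac14$-APS allocations exist for XOS valuations. They price each other agent's bundle at no more than her entitlement, and deduce that a bundle of full APS value costs at most $b(1-b)$. We use the same step, through Claim~\ref{cl:cheap}.
\end{itemize}

The proofs below do not rely on any result from these papers.

\section{Proofs of our results}

\subsection{Preliminaries}
\label{sec:preliminaries}

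At the start of the bidding game, each agent $i$ is \emph{active} and holds a budget of $b_i$. In each round, every active agent places a nonnegative bid that she can afford. A highest bidder pays her bid and takes one available item. An agent becomes inactive when her budget is used up, or in the $\rho$-altruistic version, when her total payments reach $\rho b_i$. (The proofs are unchanged if she leaves only when they exceed $\rho b_i$.) The game stops when no item or no active agent remains.

\begin{remark}\label{rem:same}
The strategy $proportional(\rho)$ of~\cite{BUF23} is described in two phases. While an item worth more than $2\rho\APS_p$ remains, the agent bids her whole budget, as she does in Theorem~\ref{thm:APS}. She then bids proportionally in an instance with budgets scaled by some factor $\frac1\gamma$, and multiplies her bids by $\gamma$. These factors cancel, leaving the rate of Theorem~\ref{thm:APS}. The strategy of~\cite{BUF23} for the altruistic game has rate $\frac{1}{n\MMS_p}$, as in Theorem~\ref{thm:equal}. Both strategies may first replace $v_p$ by $\min\{v_p,t\}$. This valuation is submodular and has APS equal to $t$, so our theorems apply to it too.
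\end{remark}

Fix an agent $p$ with submodular valuation $v$ and entitlement $b$, and a run of either game. Let $C$ be the set of all items that $p$ wins, and define the \emph{weight} of an item by
\[
w(e)=v(e\mid C).
\]
The first claim bounds the APS by the weight of a cheap bundle.

\begin{claim}\label{cl:cheap}
For any nonnegative prices $\pi$ on $\items\setminus C$, there is a set $S\subseteq\items\setminus C$ with
\[
\pi(S)\le b\cdot\pi(\items\setminus C)\qquad\text{and}\qquad \APS_p\le v(C)+w(S).
\]
\end{claim}

\begin{proof}
Give the items of $C$ price zero. Definition~\ref{def:APS}, applied to the normalized prices, gives a bundle $T$ with $\pi(T)\le b\cdot\pi(\items)$ and $v(T)\ge\APS_p$. (If all prices are zero, take $T=\items$.) Let $S=T\setminus C$. By monotonicity and submodularity, $v(T)\le v(C\cup S)\le v(C)+w(S)$.
\end{proof}

In both theorems we will choose units of value and money so that $p$ bids at rate $1$. She then pays at most the marginal value of each item she takes, so \emph{her total payments are at most $v(C)$}. The second claim bounds weights by payments.

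\begin{claim}\label{cl:pay}
Suppose that $p$ starts with budget $B\ge 2v(C)$ and bids proportionally at rate $1$. If she is active in a round whose winner pays $y<B$, then $w(e)\le y$ for every item $e$ available in that round.
\end{claim}

\begin{proof}
Let $C'\subseteq C$ be the bundle of $p$ at the start of the round, and let $\mu$ be the largest value of $v(e\mid C')$ among the available items. By submodularity, every available item has weight at most $\mu$. Since $p$ bids at most $y$, it suffices to show that her bid is $\mu$.

If $C'=\emptyset$, she bids $\min\{\mu,B\}$, and this is $\mu$ because $y<B$. Otherwise, her first item was the most valuable single item available when she took it. Its value is therefore at least $\mu$, and so $\mu\le v(C)\le B-v(C)$. Thus she can afford to bid $\mu$.
\end{proof}

\subsection{Approximate APS-fair allocations for submodular agents}

For arbitrary entitlements, the payments made in the game are themselves suitable prices.

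\ThmAPS*

\begin{proof}
Scale $v$ and $t$ so that $\rho t=\frac b2$. Then the rate is $1$ and $t=\frac b2+b(1-b)$. Suppose that $v(C)<\frac b2$. Then $p$ stays active, so every item is won by some agent.

Price each item outside $C$ at the amount paid for it. These prices total at most $1-b$, so the set $S$ of Claim~\ref{cl:cheap} has $\pi(S)\le b(1-b)<b$. In particular, each item $e\in S$ was bought for less than $b$, and Claim~\ref{cl:pay} gives $w(e)\le\pi(e)$. Hence
\[
t\le v(C)+w(S)<\frac b2+b(1-b)=t,
\]
a contradiction.
\end{proof}

\subsection{Approximate MMS-fair allocations for submodular agents}

Here we use units in which the target value of $p$ is $10$. We will see that if she misses it, then every other bundle weighs at most $10$ once any one of its items is removed. It remains to price such bundles so that cheap sets are light.

To motivate the prices, note that such a bundle with three or more items weighs at most $15$. We could price its items at their weights, and split a price of $15$ evenly within each smaller bundle. A set costing less than $15$ would then weigh less than $17.5$, which leads to the ratio $\frac{10}{10+17.5}=\frac4{11}$. To reach $\frac{10}{27}$, we cap the price of a bundle at $12$ and spread the resulting discount evenly over its items.

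\begin{lemma}\label{lem:prices}
Let $w$ be nonnegative weights, and consider disjoint bundles such that $w(A\setminus\{e\})\le10$ for each bundle $A$ and each $e\in A$. Their items can be given nonnegative prices $\pi$ so that each bundle costs at most $12$, and every set $S$ of these items with $\pi(S)<12$ satisfies $w(S)\le\pi(S)+5$.
\end{lemma}

\begin{proof}
Call $w(e)-\pi(e)$ the \emph{discount} of item $e$. Price each nonempty bundle $A$ according to its size $k$.
\begin{itemize}
\item If $k=1$, its item costs $12$.

\item If $k=2$, each item costs $6$. Call these items \emph{paired}. Each weighs at most $10$, so its discount is at most $4$.

\item If $k\ge3$, each item gets the same discount $d=\frac1k\max\{0,\,w(A)-12\}$, so that $\pi(A)\le 12$. Removing a lightest item shows that $\frac23w(A)\le10$. Hence $w(A)\le15$ and $d\le1$. If $d=0$, prices equal weights. If $d>0$, call the items of $A$ \emph{reduced}. Each of them weighs at least $w(A)-10=2+kd\ge2+3d$, and so costs at least $2+2d$.
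\end{itemize}

Let $\pi(S)<12$. We must show that the discounts in $S$ total at most $5$. The set $S$ contains no item from a bundle of size one, and at most one paired item. Say that it contains $h$ reduced items, of total discount $D$. Then $D\le h$, and these items cost at least $2h+2D$.

If $S$ has no paired item, then $4D\le2h+2D<12$, and the total discount is $D<3$.

If $S$ has a paired item, then $2h+2D<6$. Thus $D\le\min\{h,3-h\}\le1$, as $h$ is an integer, and the total discount is at most $4+1=5$.
\end{proof}

\ThmEqual*

\begin{proof}
Scale $v$ and $t$ so that $\rho t=10$, and hence $t\ge27-\frac{12}{n}$. Scale money so that every budget is $t$. Then $p$ bids at rate $1$, and an agent leaves when her payments reach $10$.

Suppose that $v(C)<10$. Then $p$ stays active, so every item is won by some agent. Since $v(\items)\ge t>10$, she is not the only agent. Thus $n\ge2$ and $t\ge21$, so Claim~\ref{cl:pay} applies with $B=t$.

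Let another agent win the bundle $A=\{e_1,\dots,e_k\}$ in this order, paying $y_1,\dots,y_k$. She was still active when she won $e_k$, so $y_1+\dots+y_{k-1}\le10$. For $i<k$, both $e_i$ and $e_{i+1}$ were available when she paid $y_i<t$, so by Claim~\ref{cl:pay} each of them weighs at most $y_i$. Therefore, for every $1\le j\le k$,
\[
w(A\setminus\{e_j\})=\sum_{i=1}^{j-1}w(e_i)+\sum_{i=j}^{k-1}w(e_{i+1})\le\sum_{i=1}^{k-1}y_i\le10.
\]

Price the bundles of the other $n-1$ agents by Lemma~\ref{lem:prices}. The prices total at most $12(n-1)$, so the set $S$ of Claim~\ref{cl:cheap} has $\pi(S)\le12-\frac{12}{n}<12$. Hence
\[
t\le v(C)+w(S)<10+\Bigl(12-\frac{12}{n}\Bigr)+5=27-\frac{12}{n}\le t,
\]
a contradiction.
\end{proof}

\subsection{Polynomial time algorithms}
\label{sec:polynomial}

The strategies depend on a target $t$, and the APS itself is hard to compute. As in~\cite{GHSSY18,BUF23}, we start from high targets and lower those that are missed.

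\CorPoly*

\begin{proof}
For agent $i$, let $k=\lceil1/b_i\rceil$, and let $u_i$ be the value of her $k$th most valuable single item, with $u_i=0$ if $m<k$. We first check that
\[
u_i\le\APS_i\le m u_i.
\]
For the lower bound we may assume $m\ge k$, and then one of her $k$ best items always costs at most $\frac1k\le b_i$. The upper bound is immediate from submodularity if $k=1$. If $k>1$, spread a total price of $1$ evenly over her $\min\{k-1,m\}$ best items. She can afford none of them, and every other item is worth at most $u_i$.

Agents with $u_i=0$ have APS zero, and we let them always bid zero. Every other agent has $b_i\ge\frac1m$, and starts with the target $t_i=mu_i$. Let $\varepsilon=\frac1{3m}$. For the first part of the corollary, simulate the game and strategies of Theorem~\ref{thm:APS}, with $\rho_i=\frac1{3-2b_i}$. For the second part, simulate those of Theorem~\ref{thm:equal}, with $\rho_i=\frac{10n}{27n-12}$. If some agent $i$ with a target receives less than $\rho_it_i$, multiply $t_i$ by $1-\varepsilon$ and start again. Otherwise output the allocation, assigning leftover items arbitrarily.

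By the theorems, $t_i$ is lowered only when $t_i>\APS_i$. So $t_i\ge(1-\varepsilon)\APS_i$ throughout, and $t_i$ is lowered at most $1+3m\ln m$ times. Each simulation has at most $m$ rounds of $O(nm)$ value queries, so the running time is polynomial. In the output, agent $i$ has value at least $(1-\varepsilon)\rho_i\APS_i$. Since $\varepsilon\le\frac{b_i}3$, the factor $(1-\varepsilon)\rho_i$ is at least $\frac13\cdot\frac{3-b_i}{3-2b_i}\ge\frac13$ in the first case, and at least $\frac{10}{27}\cdot\frac{27n-9}{27n-12}\ge\frac{10}{27}$ in the second.
\end{proof}

\subsection{A negative example}

For $n=6$, the ratio in Theorem~\ref{thm:equal} is $\frac25$. One member of the family of examples in~\cite{BUF23} shows that our analysis is exact in this case.

\begin{proposition}
For $n=6$ and every $\frac25<\rho\le1$, the conclusion of Theorem~\ref{thm:equal} can fail, even with $t=\MMS_p$.
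\end{proposition}

\begin{proof}
There are three types of items, worth $10$, $10$ and $5$, with six copies of each. Agent $p$ values a set at the total worth of the types present in it. This valuation is submodular, and $t=\MMS_p=25$. Scale the budgets to $25$, so that $p$ bids at rate $1$ and an agent who has spent $10$ is still active.

Let $p$ win the first round and take an item worth $10$, and break later ties against her. Three opponents buy the six copies of the other type worth $10$, two each, paying $10$ per copy. The other two opponents then buy the six copies worth $5$, three each, paying $5$ per copy. No remaining item adds value for $p$, so she ends with $10<\rho t$.
\end{proof}

\end{document}
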